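\documentclass[12pt]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\T{\mathcal{T}}
\newcommand\cU{\mathcal{U}}
\newcommand\cR{\mathcal{R}}
\newcommand\bi{\mathbf{i}}
\newcommand\ip[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\codim}{codim}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Orthogonal pairs of singular vectors of tensors]{Orthogonal pairs of eigenvectors and singular vectors of tensors}
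\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A generic symmetric matrix has one orthogonal basis of eigenvectors and no other eigenvectors. A tensor with an orthogonal basis of eigenvectors or singular vectors usually has many others, and we determine which of them are orthogonal. For every format of order at least three, every partial symmetry, and every $r\geq2$, we show that a generic tensor with $r$ orthogonal singular vector tuples has no further orthogonal pair of tuples, real or complex, with exactly four exceptions. Outside these exceptions and the format $2\times2\times n$, no further pair is orthogonal even in one factor. This strengthens the uniqueness theorems of Ribot, Seigal, and Zwiernik, and corrects one of them: a $3\times3\times3$ tensor with an orthogonal basis of singular vector tuples generically has three. For non-symmetric tensors of order at least seven, we also find the exact codimension of the tensors with a second basis.
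\end{abstract}

\maketitle

\section{Introduction}

Distinct eigenvectors of a symmetric matrix with simple spectrum are orthogonal, and so are distinct singular vectors of a generic rectangular matrix. The eigenvectors and singular vectors of a tensor, introduced in \cite{Lim05,Qi05}, behave differently. There are usually far more of them than the dimension of the space \cite{FO14}, and orthogonality among them is a constraint on the tensor. The orthogonally decomposable (odeco) tensors \cite{Rob16,RS17} are the best known tensors that meet such constraints.

Ribot, Seigal, and Zwiernik \cite{RSZ25a} study all tensors with an orthogonal basis of eigenvectors or singular vector tuples. Their Theorems 1.1 and 1.2 state that the basis is generically unique, except in format $2\times2\times2\times2$. The symmetric statement was conjectured in \cite{MZ24}, and it gives identifiability of a generalization of independent component analysis \cite{RSZ25b}. For symmetric tensors, genericity conditions are investigated in \cite{RSZ25b}. Zhao \cite{Zha26} gives a test for uniqueness and shows that, in dimension $n$ and order at least five, uniqueness fails in codimension $2n-3$.

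These results compare one full basis with another. They do not say whether the remaining singular vectors can be orthogonal to each other or to a basis vector, or whether a smaller set of orthogonal singular vectors is already unique. We answer both questions for all spaces of partially symmetric tensors
\[
W=S^{d_1}(\R^{n_1})\otimes\cdots\otimes S^{d_p}(\R^{n_p}),\qquad 2\leq n_1\leq\cdots\leq n_p,\qquad d\coloneqq d_1+\cdots+d_p\geq3 .
\]
Symmetric tensors are the case $p=1$, and non-symmetric tensors are the case $p=d$.

Let $M=\PP(\C^{n_1})\times\cdots\times\PP(\C^{n_p})$. A point $x=(x^{(1)},\dots,x^{(p)})\in M$ is a \emph{singular vector tuple} of $\T\in W$ if, for each $k$, contracting $\T$ with these vectors everywhere except in one copy of $\R^{n_k}$ gives a multiple of $x^{(k)}$. For $p=1$ these are the eigenvectors. Two tuples $x,y$ are \emph{orthogonal in factor $k$} if $\ip{x^{(k)}}{y^{(k)}}=0$, where $\ip uv=\sum_a u_av_a$. They are \emph{orthogonal} if this holds for all $k$. An \emph{$r$-frame} of $\T$ is a set of $r$ pairwise orthogonal real singular vector tuples, so an orthogonal basis is an $n_1$-frame. For $2\leq r\leq n_1$, let $X_r\subset W$ be the set of tensors with an $r$-frame.

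\begin{theorem}\label{thm:main}
Let $\T\in X_r$ be generic. Then every orthogonal pair of singular vector tuples of $\T$, real or complex, is contained in an $r$-frame of $\T$. There is exactly one $r$-frame, except in the following four cases (up to the order of the factors):
\[
\renewcommand\arraystretch{1.2}
\begin{array}{l|c|c}
W & r & \text{number of $r$-frames}\\ \hline
\R^2\otimes\R^2\otimes\R^2\otimes\R^2 & 2 & 4\\
S^2(\R^2)\otimes\R^2\otimes\R^2 & 2 & 2\\
S^2(\R^2)\otimes S^2(\R^2) & 2 & 2\\
\R^3\otimes\R^3\otimes\R^3 & 3 & 3
\end{array}
\]
\end{theorem}

We call these four cases \emph{exceptional}. The first was found in \cite{RSZ25a}. The last is a counterexample to \cite[Theorem 1.2]{RSZ25a} as stated; see Example~\ref{ex:333}. Our proofs do not use the uniqueness theorems of that paper.

No symmetric format is exceptional. Thus, for a generic symmetric tensor with an orthogonal basis of eigenvectors, an eigenvector belongs to the basis as soon as it is orthogonal to one other eigenvector. For several factors, the second result says that it is enough to test one of them.

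\begin{theorem}\label{thm:one-factor}
Suppose that $(W,r)$ is not exceptional and that $W$ is not $\R^2\otimes\R^2\otimes\R^n$ with $n\geq3$. Let $\T\in X_r$ be generic. If two singular vector tuples of $\T$ are orthogonal in at least one factor, then both belong to the $r$-frame of $\T$. For $W=\R^2\otimes\R^2\otimes\R^n$ with $n\geq3$, this conclusion fails.
\end{theorem}

The third result measures how rare a second basis is. It is a non-symmetric counterpart of Zhao's codimension formula, for order at least seven.

\begin{theorem}\label{thm:codim}
Let $W=\R^{n_1}\otimes\cdots\otimes\R^{n_d}$ with $d\geq7$, and set $n=n_1$ and $\kappa=n+2-n_d+\sum_{k<d}(n_k-1)$. Among the tensors with a given orthogonal basis of singular vector tuples, those with a second such basis form a semialgebraic set of codimension
\[
\begin{cases}
\min\{\,d(2n-3),\ 2\kappa-2\,\} & \text{if } n_d=n,\\
\min\{\,d(n-1),\ \max\{1,\kappa\}\,\} & \text{if } n_d>n.
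\end{cases}
\]
\end{theorem}

Section~\ref{sec:background} fixes notation. In Section~\ref{sec:supports} we determine which coordinates of a singular vector tuple can vanish. Theorems~\ref{thm:main} and~\ref{thm:one-factor} are proved in Section~\ref{sec:uniqueness}, first for format $2\times2\times n$ and then in general. The main step is to deform the tensor until a tuple outside the frame collides with a tuple of the frame. Section~\ref{sec:varieties} treats other patterns of orthogonality and proves Theorem~\ref{thm:codim}.

\section{Background and notation}\label{sec:background}

\noindent\textbf{Tensors.}
Write $[n]=\{1,\dots,n\}$ and $m=\dim M=\sum_k(n_k-1)$. A tensor $\T\in W$ has $d$ \emph{slots}, of which $d_k$ belong to factor $k$. Let $k(h)$ be the factor of slot $h$. The entries of $\T$ are $\T_\bi$, for indices $\bi\in\prod_h[n_{k(h)}]$, and entries that agree by symmetry count as one coordinate on $W$. We also view $\T$ as the polynomial
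\[
f(x)=\T\big((x^{(1)})^{\otimes d_1}\otimes\cdots\otimes(x^{(p)})^{\otimes d_p}\big)=\sum_\alpha c_\alpha x^\alpha .
\]
The \emph{exponent} $\alpha$ of an index $\bi$ records how often each value occurs in each factor, and $c_\alpha$ is a positive multiple of $\T_\bi$. The point $x$ is a singular vector tuple if and only if $\nabla_kf(x)=\sigma_kx^{(k)}$ for some scalars $\sigma_k$, where $\nabla_k$ is the gradient in $x^{(k)}$. Euler's identity then gives
\begin{equation}\label{eq:euler}
\sigma_k\ip{x^{(k)}}{x^{(k)}}=d_kf(x).
\end{equation}
In particular, if $f(x)\neq0$ then no $x^{(k)}$ is isotropic, that is, orthogonal to itself. We call $W$ \emph{thin} if $d=3$ and at least two slots have dimension two.

\medskip
\noindent\textbf{The zero pattern.}
For $j\in[r]$, call $\bar\jmath=(j,\dots,j)$ a \emph{diagonal} index, and put $\lambda_j=\T_{\bar\jmath}$ and $E_j=(e_j,\dots,e_j)\in M$. An index is \emph{forbidden} if it is at Hamming distance one from a diagonal index, and \emph{allowed} otherwise. Let
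\[
V=\{\T\in W\mid \T_\bi=0\text{ for all forbidden }\bi\},
\]
a subspace of codimension $rm$, and let $V_\C$ be its complexification. By definition, $E_1,\dots,E_r$ are singular vector tuples of $\T$ exactly when $\T\in V$. Orthogonal changes of basis preserve singular vector tuples and their inner products. Hence $X_r=\big(\prod_k\mathrm{SO}(n_k)\big)\cdot V$, as in \cite[Sections 3, 4, and 7]{RSZ25a} for $r=n_1$. So the Zariski closure of $X_r$ is irreducible, and \emph{generic} means outside a proper subvariety.

\medskip
\noindent\textbf{Standard facts.}
Besides the theorem on the dimension of fibers, we use the following; see \cite{GH78} for the first two and \cite[Chapter 2]{BP94} for the third.
\begin{itemize}
\item (Bertini.) If a linear system on a smooth complex variety has no base points, then a generic member does not vanish together with its differential at any point.
\item An isolated solution of $m$ polynomial equations in $m$ unknowns has multiplicity one if and only if the Jacobian is invertible there. After a small perturbation of the equations, the multiplicities of the nearby solutions add up to its multiplicity.
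\item (Perron--Frobenius.) The spectral radius of a nonnegative matrix is an eigenvalue and is monotone in the entries. For an irreducible matrix, it is strictly larger than the spectral radius of any proper principal submatrix.
\end{itemize}

\section{Supports of singular vectors}\label{sec:supports}

Here we show that a singular vector tuple of a generic tensor in $V$ either consists of coordinate vectors or has no zero coordinate, unless $W$ is thin.

\begin{definition}\label{def:Gamma}
Let $\Gamma$ consist of the $r$ diagonal indices and, in the exceptional cases only, the following indices. For $d=4$, add those with two entries $1$ and two entries $2$ that are constant on each factor. For $d=3$, add the six permutations of $(1,2,3)$. Given $\gamma\in\Gamma$, let $\gamma_k$ be its value on factor $k$, and put $E_\gamma=(e_{\gamma_1},\dots,e_{\gamma_p})$.
\end{definition}

Every index at distance one from an element of $\Gamma$ is forbidden. So each $E_\gamma$ is a singular vector tuple of every tensor in $V_\C$.

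\begin{proposition}\label{prop:support}
Let $\T\in V_\C$ be generic and let $x$ be a singular vector tuple of $\T$. Then $f(x)\neq0$. If $W$ is not thin, then either $x=E_\gamma$ for some $\gamma\in\Gamma$, or $x$ has no zero coordinate.
\end{proposition}

We begin with the new exceptional format and then develop four lemmas for the proof.

\begin{example}\label{ex:333}
Let $W=\R^3\otimes\R^3\otimes\R^3$ and $r=3$. An index is forbidden when exactly two of its entries agree. So the allowed indices are the nine $(i,j,k)$ with $i+j+k\equiv0\pmod 3$, and they form a Latin square. Each of
\[
\{111,\,222,\,333\},\qquad\{123,\,231,\,312\},\qquad\{132,\,213,\,321\}
\]
gives an orthogonal basis of singular vector tuples of every $\T\in V$. Tensors supported on partial Latin squares, and the singular vector tuples given by their entries, are studied in \cite{RHST24,Rib26}.
\end{example}

\begin{remark}
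The argument in \cite[Section 5.2]{RSZ25a} reduces to binary tensors by conjugating orthogonal matrices to block-diagonal form. That change of basis need not preserve $V$, which is how Example~\ref{ex:333} escapes it. Our proof does not reduce to the binary case.
\end{remark}

A \emph{box} is a tuple $s=(s_1,\dots,s_p)$ of nonempty sets $s_k\subseteq[n_k]$. It is \emph{full} if $s_k=[n_k]$ for all $k$. Let $M_s\subset M$ consist of the points such that $x^{(k)}$ has support $s_k$ for all $k$. Let $I(s)=\prod_hs_{k(h)}$, and let $f_s$ be the restriction of $f$ to the coordinates in $s$.

An \emph{outer layer} of $s$ is obtained from $I(s)$ by replacing the side in one slot, of some factor $k$, by $\{a\}$ with $a\notin s_k$. For $x\in M_s$, the derivative $\partial f/\partial x^{(k)}_a(x)$ is a linear form in the entries of $\T$ in this layer, with all coefficients nonzero. Its vanishing is the \emph{outer equation} of the layer. Thus $x\in M_s$ is a singular vector tuple of $\T$ if and only if it is one of $f_s$ and all outer equations hold. Call $s$ \emph{closed} if its outer layers contain only forbidden indices.

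\begin{lemma}\label{lem:forbidden}
Suppose that all indices in a nonempty product $A_1\times\cdots\times A_d$ are forbidden. Then at most one side has more than one element. If $|A_g|\geq2$ and $d\geq4$, the other sides are all equal. If $|A_g|\geq2$ and $d=3$, with other sides $\{a\}$ and $\{c\}$, then $a=c\notin A_g$ or $A_g=\{a,c\}$.
\end{lemma}

\begin{proof}
Let $d\geq4$. Distinct diagonal indices are at distance $d$, so two adjacent forbidden indices are adjacent to the same diagonal index. Hence the whole product is at distance one from a single $\bar\jmath$. This forces one side to avoid $j$ and the others to equal $\{j\}$.

Let $d=3$. A forbidden index has exactly two equal entries. So if $|A_1|\geq2$, $a\in A_2$, and $c\in A_3$, then $a=c\notin A_1$ or $A_1=\{a,c\}$. If also $|A_2|\geq2$, we can take $a\neq c$ and get $c\in A_1$. In the same way $c\in A_2$. But $(c,c,c)$ is not forbidden.
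\end{proof}

\begin{lemma}\label{lem:closed}
\textup{(a)} If $I(s)$ has no allowed index, then some outer layer of $s$ contains a diagonal index and no other allowed index.

\textup{(b)} If $W$ is not thin, then every closed box is full or has $I(s)=\{\gamma\}$ with $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
(a) Take $\bi\in I(s)$. It differs from some $\bar\jmath$ in one slot $h$, and $j\notin s_{k(h)}$ because $\bar\jmath\notin I(s)$. Replacing this side by $\{j\}$ gives an outer layer containing $\bar\jmath$. At most one of its sides has several elements, by Lemma~\ref{lem:forbidden}, so its other indices are adjacent to $\bar\jmath$.

(b) Let $s$ be closed and not full. Lemma~\ref{lem:forbidden}, applied to any outer layer, shows that $I(s)$ has a side with one element. Applied to an outer layer in that slot, it shows that at most one side of $I(s)$ has several elements.

Suppose that there is such a side $A_g$, and let $w$ list the entries in the other $d-1$ slots. If $d\geq4$, then by Lemma~\ref{lem:forbidden} every change of one entry makes $w$ constant. This is impossible for a list of length at least three. If $d=3$, write $w=(b,c)$. Every value $a\neq b$ in the slot of $b$ satisfies $a=c\notin A_g$ or $A_g=\{a,c\}$. At most one value does, so this slot has dimension two. The same holds for the slot of $c$, and $W$ is thin.

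Hence $I(s)=\{\gamma\}$, where $\gamma$ is constant on each factor and is allowed by (a). Suppose that $\gamma$ is not diagonal, and let $q$ be the number of diagonal indices at distance two from $\gamma$. Every neighbor of $\gamma$ is adjacent to one of these, and each is adjacent to two neighbors of $\gamma$. Each also agrees with $\gamma$ in $d-2$ slots. Therefore
\[
d\leq\sum_h(n_{k(h)}-1)\leq2q\qquad\text{and}\qquad q(d-2)\leq d,
\]
so $d\leq4$. If $d=4$, then $q=2$, all slots have dimension two, and $\gamma$ takes each value twice. If $d=3$, then $q\in\{2,3\}$. The $q$ diagonal values occur once each in $\gamma$, and every neighbor of $\gamma$ arises by inserting one of them. So the $q$ slots in which they occur have dimension $q$. For $q=2$ the format is thin. For $q=3$ we get $r=3$, and $\gamma$ is a permutation of $(1,2,3)$.
\end{proof}

Let $G$ be the graph whose vertices are the pairs $(h,a)$, with $h$ a slot and $2\leq a\leq n_{k(h)}$. Join $(h,a)$ to $(g,b)$ if $h\neq g$ and the index with $a$ in slot $h$, $b$ in slot $g$, and $1$ elsewhere is allowed. This index is allowed unless $d=3$ and $a=b\leq r$.

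\begin{lemma}\label{lem:span}
If $W$ is not thin, then $G$ is connected and the exponents of the allowed indices span an affine space of dimension $m$.
\end{lemma}

\begin{proof}
Any two vertices $(h,2)$ and $(g,2)$ are joined by a walk of even length. For $d\geq4$, pass through a third slot. For $d=3$, number the slots so that the last two have dimension at least three, and use the path
\[
(2,2),\ (3,3),\ (1,2),\ (2,3),\ (3,2).
\]
Every vertex $(h,a)$ with $a\geq3$ is adjacent to $(g,2)$ for $g\neq h$. So $G$ is connected.

The exponents of all indices span an affine space of dimension $m$. An affine function on it that vanishes at $\bar1$ has the form $\bi\mapsto\sum_h\theta(h,i_h)$ with $\theta(h,1)=0$. Suppose that it vanishes at all allowed indices. Then $\theta$ takes opposite values at the ends of each edge of $G$, so the numbers $\theta(h,2)$ are equal. Evaluating at $\bar2$ shows that they are zero, and connectedness gives $\theta=0$.
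\end{proof}

For a box $s$, define
\[
J_s=\{(\T,x)\in V_\C\times M_s\mid x\text{ is a singular vector tuple of }\T\text{ and }f(x)\neq0\}.
\]
Part (a) of the next lemma is a version for sparse tensors of facts proved for generic tensors in \cite{FO14}, also by a Bertini argument.

\begin{lemma}\label{lem:dimension}
Suppose that $I(s)$ contains an allowed index.

\textup{(a)} For generic $\T\in V_\C$, the polynomial $f_s$ has finitely many singular vector tuples in $M_s$, and it vanishes at none of them.

\textup{(b)} If $s$ is not closed, then $\dim J_s<\dim V$.

\textup{(c)} If $s$ is full and $W$ is not thin, then $J_s$ is irreducible of dimension $\dim V$.
\end{lemma}

\begin{proof}
Let $x\in M_s$ be a singular vector tuple of $f_s$ with $f_s(x)=0$, and let $K$ be the set of factors in which $x$ is isotropic. The points of $M_s$ that are isotropic in all factors of $K$ form a smooth variety $Y$. For $k\notin K$ we have $\nabla_kf_s(x)=0$, by \eqref{eq:euler}. For $k\in K$ this gradient is a multiple of $x^{(k)}$, so it annihilates the tangent space of the isotropic quadric. Thus $f_s|_Y$ vanishes at $x$ together with its differential. The monomials of $f_s$ have no zeros on $Y$, so Bertini's theorem excludes this for generic $f_s$.

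For $x\in M_s$ with no isotropic factor, put $\mu(x)_{k,a}=d_k(x^{(k)}_a)^2/\ip{x^{(k)}}{x^{(k)}}$. By \eqref{eq:euler}, such an $x$ is a singular vector tuple of $f_s$ if and only if
\begin{equation}\label{eq:moment}
\sum_\alpha c_\alpha x^\alpha\big(\alpha-\mu(x)\big)=0,
\end{equation}
where $\alpha$ runs over the exponents of the allowed indices in $I(s)$. Let $P$ be their complex affine span. If $f_s(x)\neq0$, then \eqref{eq:moment} implies $\mu(x)\in P$. The map $\mu$ has finite fibers, so such points $x$ form a set of dimension at most $\dim P$. For each of them, \eqref{eq:moment} is a linear system of rank $\dim P$ in the $c_\alpha$. Hence the pairs $(f_s,x)$ that satisfy \eqref{eq:moment} and $f_s(x)\neq0$ have dimension at most that of the space of all $f_s$. This completes (a).

If $s$ is not closed, an outer equation imposes one more linear condition, on entries outside $I(s)$. This gives (b). In (c) we have $\dim P=m$ by Lemma~\ref{lem:span}, so $\mu(x)\in P$ always holds. The solutions of \eqref{eq:moment} then form a vector bundle of rank $\dim V-m$ over an open subset of $M$, and $J_s$ is open in it. It is nonempty because $\mu(x)$ is an affine combination of the exponents.
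\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:support}]
Let $x\in M_s$. If $I(s)$ had no allowed index, an outer equation would force some $\lambda_j=0$, by Lemma~\ref{lem:closed}(a). So Lemma~\ref{lem:dimension} applies. Part (a) gives $f(x)\neq0$, and part (b) then shows that $s$ is closed. Now use Lemma~\ref{lem:closed}(b).
\end{proof}

\section{Uniqueness of orthogonal pairs}\label{sec:uniqueness}

We prove Theorems~\ref{thm:main} and~\ref{thm:one-factor} for generic tensors in $V_\C$, and pass to $X_r$ at the end of the section.

\subsection{Tensors of format \texorpdfstring{$2\times2\times n$}{2 x 2 x n}}

In the thin formats $r=2$, and a direct computation is possible.

\begin{proposition}\label{prop:thin}
Let $W$ be thin and let $\T\in V_\C$ be generic. Then $\{E_1,E_2\}$ is the only orthogonal pair of singular vector tuples of $\T$. Some other pair is orthogonal in one factor if and only if $W=\R^2\otimes\R^2\otimes\R^n$ with $n\geq3$.
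\end{proposition}

\begin{proof}
As a $2\times2\times n$ array, $\T$ satisfies
\[
\T(x,y,\cdot)=\lambda_1x_1y_1e_1+\lambda_2x_2y_2e_2+x_1y_2\,u+x_2y_1\,v,
\]
with $u,v$ in the span of $e_3,\dots,e_n$. Write tuples as $(x,y,z)$, repeating the vectors of symmetric factors. By Proposition~\ref{prop:support}, in a singular vector tuple no vector is isotropic and $\T(x,y,\cdot)$ is a nonzero multiple of $z$.

Let $n=2$, so that $u=v=0$. A tuple other than $E_1,E_2$ has $x=(1,\alpha)$, $y=(1,\beta)$, and $z=(\lambda_1,\lambda_2\alpha\beta)$ with $\alpha\beta\neq0$. The remaining equations give $\alpha^2=\beta^2=\lambda_1^2/\lambda_2^2$. So each of its vectors is a multiple of $(\lambda_2,\pm\lambda_1)$, as computed in \cite[Section 5.1]{RSZ25a}. These are orthogonal neither to each other nor to $e_1$ or $e_2$.

Let $W=S^2(\R^2)\otimes\R^n$ with $n\geq3$, so that $u=v$, and put $A=\ip uu$. A tuple other than $E_1,E_2$ has $x=y=(1,\alpha)$ and $z=\lambda_1e_1+\lambda_2\alpha^2e_2+2\alpha u$ with $\alpha\neq0$. These vectors are not orthogonal to $e_1$ or $e_2$. The remaining equation gives $\alpha^2=(\lambda_1^2-2A)/(\lambda_2^2-2A)$. The two solutions have inner products $1-\alpha^2$ and $\lambda_1^2+\lambda_2^2\alpha^4-4\alpha^2A$. Setting $A=0$ shows that these are generically nonzero.

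Finally, let $W=\R^2\otimes\R^2\otimes\R^n$ with $n\geq3$. Then $(e_1,e_2,u)$ is a singular vector tuple, orthogonal to $E_1$ in two factors. Suppose that $(x,y,z)$ and $(x',y',z')$ are orthogonal singular vector tuples, and view $\T$ as a linear map $L\colon\C^2\otimes\C^2\to\C^n$. Then $z$ is orthogonal to $L(x'\otimes y)$, $L(x\otimes y')$, and $L(x'\otimes y')$. So $x\otimes y$ is an eigenvector of $L^\top L$. This matrix is block diagonal, with blocks $\lambda_1^2$, $\lambda_2^2$, and the Gram matrix of $u,v$. Generically the blocks have disjoint spectra and $\ip uv\neq0$. The rank-one tensors in the last block are multiples of $e_1\otimes e_2$ or $e_2\otimes e_1$, and these are not eigenvectors. Hence $(x,y,z)$ is $E_1$ or $E_2$, and the same holds for $(x',y',z')$.
\end{proof}

\subsection{The general case}

Assume from now on that $W$ is not thin. A vector with no zero coordinate is not orthogonal to a coordinate vector. By Proposition~\ref{prop:support}, what remains is the following.

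\begin{proposition}\label{prop:dense}
Let $\T\in V_\C$ be generic. If $x$ and $y$ are singular vector tuples of $\T$ with no zero coordinate, then $\ip{x^{(k)}}{y^{(k)}}\neq0$ for every $k$.
\end{proposition}

The idea is that a relation $\ip{x^{(k)}}{y^{(k)}}=0$ valid for generic $\T$ would survive every degeneration. We move $\T$ until $x$ collides with $E_1$. The limit of $y$ then has a zero coordinate, and we show that it cannot.

Let $Z\subset V_\C\times M$ be the closure of $J_s$ for the full box $s$. It is irreducible of dimension $\dim V$, by Lemma~\ref{lem:dimension}(c). For $\gamma\in\Gamma$, use the chart $x^{(k)}_{\gamma_k}=1$, $k\in[p]$, around $E_\gamma$. In this chart the singular vector tuples are the solutions of the $m$ equations
\begin{equation}\label{eq:chart}
\frac1{d_k}\left(\frac{\partial f}{\partial x^{(k)}_a}-x^{(k)}_a\,\frac{\partial f}{\partial x^{(k)}_{\gamma_k}}\right)=0,\qquad k\in[p],\ a\neq\gamma_k .
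\end{equation}
Their Jacobian at $E_\gamma$ is $H_\gamma-\T_\gamma I$. Here the entry of $H_\gamma$ in row $(k,a)$ and column $(l,b)$ is $(d_l-\delta_{kl})\T_\bi$, where $\bi$ is obtained from $\gamma$ by putting $a$ in a slot of factor $k$ and $b$ in another slot, of factor $l$. The entry is zero if $k=l$ and $d_k=1$. If the Jacobian is invertible, then for all nearby tensors in $V_\C$ the only solution near $E_\gamma$ is $E_\gamma$ itself. Hence
\begin{equation}\label{eq:simple}
\det(H_\gamma-\T_\gamma I)\neq0\quad\Longrightarrow\quad(\T,E_\gamma)\notin Z .
\end{equation}

Write $\T=(\lambda_1,\T')$, where $\T'$ collects the other allowed entries, and let $\Omega$ be the set of $\T'$ with all entries real and positive. If $\gamma$ is diagonal, then $H_\gamma$ involves no diagonal entry, because $d\geq3$. For $\T'\in\Omega$, the matrix $H_{\bar1}$ is nonnegative, and it is irreducible because $G$ is connected. Let $\rho(\T')>0$ be its spectral radius, and define
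\[
\T_0=(\rho(\T'),\T')\in V.
\]

\begin{lemma}\label{lem:collision}
Suppose that the projection $Z\to V_\C$ is dominant. Then, for almost every $\T'\in\Omega$, we have $(\T_0,E_1)\in Z$, and $(\T_0,E_\gamma)\notin Z$ for all $\gamma\in\Gamma\setminus\{\bar1\}$.
\end{lemma}

\begin{proof}
For each box $s$, the positive-dimensional components of the fibers of $J_s\to V_\C$ fill a set of dimension less than $\dim V$. If $s$ is not closed, this follows from Lemma~\ref{lem:dimension}(b), as $J_s$ is empty when $I(s)$ has no allowed index. If $s$ is full, it holds because the projection is a dominant map between irreducible varieties of equal dimension. For the other closed boxes, $M_s$ is a point. So the tensors with an infinite fiber lie in a subvariety of codimension at least two. Forgetting $\lambda_1$ maps it into a proper subvariety of the space of all $\T'$. Hence, for almost every $\T'\in\Omega$, the tensor $\T_0$ has finitely many singular vector tuples with $f(x)\neq0$.

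At $\T_0$ we have $f(E_1)=\rho(\T')\neq0$, so $E_1$ is an isolated solution of \eqref{eq:chart}. Its Jacobian $H_{\bar1}-\rho(\T')I$ is singular, so it has multiplicity at least two. Take generic tensors in $V_\C$ converging to $\T_0$. For them $E_1$ has multiplicity one, so they have other singular vector tuples converging to $E_1$. By Proposition~\ref{prop:support}, these eventually have no zero coordinate, and $f$ does not vanish at them. Thus $(\T_0,E_1)\in Z$.

Now let $\gamma\neq\bar1$. Fix the off-diagonal entries of $\T'\in\Omega$, which fixes $\lambda_1=\rho(\T')$. By \eqref{eq:simple}, it suffices to show that $\det(H_\gamma-\T_\gamma I)$ is a nonzero polynomial in $\lambda_2,\dots,\lambda_r$. For $\gamma=\bar\jmath$ it has degree $m$ in $\lambda_j$.

Otherwise we are in an exceptional case, and $\gamma$ is at distance two from every diagonal index. For $j\in[r]$, the entry $\lambda_j$ occurs in $H_\gamma-\T_\gamma I$ only in the principal block with rows $(k,j)$, $\gamma_k\neq j$. These blocks partition the rows. Block $j$ is
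\[
\begin{pmatrix}-\T_\gamma&\lambda_j\\ \lambda_j&-\T_\gamma\end{pmatrix}
\qquad\text{or}\qquad
\begin{pmatrix}\lambda_j-\T_\gamma\end{pmatrix},
\]
according as the two slots where $\gamma$ differs from $\bar\jmath$ lie in two factors or in one. So the top-degree coefficient of the determinant is, up to sign, the determinant of block $1$. This is $\T_\gamma^2-\lambda_1^2$ or $\lambda_1-\T_\gamma$. On the other hand, the rows $(k,\gamma_k)$ with $\gamma_k\neq1$ give a proper principal submatrix of $H_{\bar1}$ with spectral radius $\T_\gamma$. Hence $\lambda_1>\T_\gamma>0$ by Perron--Frobenius, and the coefficient is nonzero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dense}]
Fix $k$, and suppose that the conclusion fails in factor $k$ on a Zariski dense subset of $V_\C$. The set
\[
\{(\T,x)\in Z\mid \ip{x^{(k)}}{y^{(k)}}=0\text{ for some $y$ with }(\T,y)\in Z\}
\]
is Zariski closed, because $M$ is projective. It dominates $V_\C$, so it equals $Z$. In particular Lemma~\ref{lem:collision} applies. For almost every $\T'\in\Omega$, taking $x=E_1$ gives a point $(\T_0,y)\in Z$ with $y^{(k)}_1=0$.

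Let $y\in M_s$, so that $1\notin s_k$. The box $s$ is not closed, by Lemmas~\ref{lem:closed}(b) and~\ref{lem:collision}. The set $I(s)$ has an allowed index, by Lemma~\ref{lem:closed}(a), since the diagonal entries of $\T_0$ are positive. Split $\T'=(\cU,\cR)$, where $\cU$ holds the entries whose index has a $1$ in some slot of factor $k$. Then $f_s$ depends only on $\cR$. By Lemma~\ref{lem:dimension}(a), for almost every $\cR$ we have $f_s(y)\neq0$, and $y$ lies in a finite set determined by $\cR$.

Suppose that $\bar1$ lies in no outer layer of $s$. Then the equations for $y$ do not involve $\lambda_1$, so the whole line $\C\times\{\T'\}$ lies in the image of $J_s$. By Lemma~\ref{lem:dimension}(b), this happens only for $\T'$ in a proper subvariety. Hence, for almost every $\T'\in\Omega$, the index $\bar1$ lies in an outer layer of $s$. Since $1\notin s_k$, this forces $d_k=1$, and the layer has side $\{1\}$ in the slot $h$ of factor $k$. Its outer equation can be solved for $\lambda_1$. This gives
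\begin{equation}\label{eq:linear}
\rho(\cU,\cR)=\ell_y(\cU),
\end{equation}
where $\ell_y$ is a linear form that depends only on $y$.

By Fubini's theorem, there is a positive $\cR$ such that \eqref{eq:linear} holds for almost every positive $\cU$, with $\ell_y$ taken from a fixed finite set. As $\cU\to0$, the right side tends to zero. The left side is at least $\rho(0,\cR)$. This is positive: an edge of $G$ at the vertex $(h,2)$ gives an entry of $\cR$ that occurs in two transposed positions of $H_{\bar1}$. We have reached a contradiction.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:one-factor}]
First let $\T\in V_\C$ be generic. For thin formats, use Proposition~\ref{prop:thin}. Otherwise, Propositions~\ref{prop:support} and~\ref{prop:dense} show that two singular vector tuples orthogonal in some factor are both of the form $E_\gamma$ with $\gamma\in\Gamma$. In the non-exceptional cases these are $E_1,\dots,E_r$, as required.

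Two tuples $E_\gamma$ and $E_{\gamma'}$ are orthogonal when their indices differ in every slot. In the three exceptional cases of order four, $\Gamma$ has $8$, $4$, and $4$ elements, which form $4$, $2$, and $2$ orthogonal pairs. In format $3\times3\times3$, two elements of $\Gamma$ differ in every slot exactly when their difference is $\pm(1,1,1)$ modulo $3$. This gives the three frames of Example~\ref{ex:333}.

The conclusions therefore hold outside a proper subvariety of $V$, as $V$ is Zariski dense in $V_\C$. Consider the pairs consisting of a tensor in $W$ and an ordered $r$-frame of it. They form a vector bundle with fiber $V$ over a manifold of dimension $rm-p\binom r2$, so they have dimension $\dim W-p\binom r2$. The pairs for which the conclusions fail form a semialgebraic set of smaller dimension. On the other pairs, the projection to $X_r$ has finite fibers. Hence $\dim X_r=\dim W-p\binom r2$, and the tensors for which the conclusions fail lie in a subvariety of smaller dimension.
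\end{proof}

\section{Other varieties of tensors}\label{sec:varieties}

We now look at tensors with fewer orthogonality relations than those of a frame, and then at tensors with more.

\subsection{Prescribed patterns of orthogonality}

Let $G_1,\dots,G_p$ be graphs on $[r]$. A \emph{realization} is a tensor $\T\in W$ with real singular vector tuples $x_1,\dots,x_r$ such that, for each $k$, the vectors $x^{(k)}_1,\dots,x^{(k)}_r$ are linearly independent and $\ip{x^{(k)}_i}{x^{(k)}_j}=0$ for all edges $ij$ of $G_k$.

\begin{corollary}
Let $(W,r)$ satisfy the hypotheses of Theorem~\ref{thm:one-factor}. In a generic realization of $G_1,\dots,G_p$, the only pairs of singular vector tuples that are orthogonal in factor $k$ are the pairs $x_i,x_j$ with $ij$ an edge of $G_k$.
\end{corollary}

\begin{proof}
The vectors can be chosen one at a time, each from an open subset of a linear space of constant dimension. The tensor is then subject to $rm$ linear conditions. These are independent, as one sees in bases that contain the chosen vectors. So the realizations are the real points of a smooth irreducible variety, and it suffices to prove the claim on a nonempty Euclidean open set of them.

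Start from a generic tensor in $V$, with $x_j=E_j$. By Theorem~\ref{thm:one-factor} and compactness of $M$, in a nearby realization any two tuples that are orthogonal in some factor are close to $\{E_1,\dots,E_r\}$. Each $E_j$ is a solution of multiplicity one, so the two tuples are among $x_1,\dots,x_r$. Every symmetric matrix near the identity is a Gram matrix, so we can also make all the inner products at non-edges nonzero.
\end{proof}

\subsection{Tensors with two orthogonal bases}

In this subsection $p=d\geq7$ and $r=n=n_1$. All tuples are real and are represented by unit vectors. The \emph{distance} between two tuples is the number of factors in which they span different lines.

Let $N_y$ be the span of the tensors obtained from $y^{(1)}\otimes\cdots\otimes y^{(d)}$ by replacing one vector with a vector orthogonal to it. Then $\dim N_y=m$, and $y$ is a singular vector tuple of $\T$ if and only if $\T\perp N_y$. In particular $V^\perp=\bigoplus_iN_{E_i}$. Following the approach to binary tensors in \cite[Section 5.1]{RSZ25a}, we count the conditions imposed by a second basis by intersecting orthogonal complements.

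\begin{lemma}\label{lem:relations}
Let $y_1,\dots,y_n$ be pairwise orthogonal tuples. Suppose that $\sum_i\xi_i=\sum_j\eta_j$ with $\xi_i\in N_{E_i}$ and $\eta_j\in N_{y_j}$. If $\eta_j\neq0$, then $y_j$ is within distance two of some $E_i$, and $\eta_j=\xi_i$.
\end{lemma}

\begin{proof}
Write $\eta_j$ as a sum of $d$ terms, one for each replaced vector. Choose a factor $k$ in which the replacing vector $v$ is nonzero, and any two other factors $l,l'$. Contract these three factors with $v$, $y_j^{(l)}$, and $y_j^{(l')}$. This kills $\eta_{j'}$ for $j'\neq j$. It sends $\eta_j$ to a nonzero multiple of the product of the remaining $d-3$ vectors of $y_j$.

The contraction of $\xi_i$ is supported in the Hamming ball of radius one around $(i,\dots,i)$. As $d-3\geq4$, no index in one of these balls is adjacent to an index in another. The support of a rank-one tensor is a product set, so it lies in one ball. Thus, in any $d-3$ factors other than $k$, all but at most one of the vectors of $y_j$ equal a common $\pm e_i$. Fix the value $i$ given by one choice of factors. If two factors other than $k$ had vectors different from $\pm e_i$, then a choice containing these two and two factors with vector $\pm e_i$ would violate this property. So $y_j$ is within distance two of $E_i$.

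Now contract with $e_i$ in any two factors where $y_j$ and $E_i$ agree. This kills all summands except $\xi_i$ and $\eta_j$, so it kills $\xi_i-\eta_j$. Every index in the support of $\xi_i-\eta_j$ has entry $i$ in two such factors. Hence $\xi_i=\eta_j$.
\end{proof}

\begin{lemma}\label{lem:distance-two}
Suppose that $y$ differs from $E_i$ in exactly two factors $k,l$. Put $c=\ip{e_i}{y^{(k)}}$ and $c'=\ip{e_i}{y^{(l)}}$. Then $N_y\cap N_{E_i}$ has dimension two if $c=c'=0$, dimension one if $|c|=|c'|\neq0$, and dimension zero otherwise.
\end{lemma}

\begin{proof}
Take an element of the intersection. Its component orthogonal to $e_i$ in a third factor is divisible by both $e_i\otimes e_i$ and $y^{(k)}\otimes y^{(l)}$ in factors $k,l$, so it is zero. Using bases that contain $e_i$ and the vectors of $y$, we see that in factors $k,l$ the element is $\alpha\,e_i\otimes y^{(l)}+\beta\,y^{(k)}\otimes e_i$. Such a tensor lies in both spaces exactly when it is orthogonal to $e_i\otimes e_i$ and to $y^{(k)}\otimes y^{(l)}$. That is, $\alpha c'+\beta c=\alpha c+\beta c'=0$.
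\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:codim}]
Let $B\subset V$ be the set of tensors with a second basis. It is a projection of a semialgebraic set, so it is semialgebraic.

\emph{Lower bound.}
Suppose that a second basis has $t\geq1$ tuples outside $\{E_1,\dots,E_n\}$. Let $b$ of them be at distance one from some $E_i$, and put $u=t-b$. If a tuple is within distance two of $E_i$, call $E_i$ its \emph{partner}. Since $d\geq5$, a tuple has at most one partner, and distinct tuples of the basis have distinct partners.

By Lemma~\ref{lem:relations}, different tuples impose independent sets of conditions on $V$. A tuple $y$ imposes $m-\dim(N_y\cap N_{E_i})$ conditions if it has partner $E_i$, and $m$ conditions if it has none. Sort the bases into finitely many types, according to the partners, the factors where tuples differ from their partners, and these dimensions. For each type and any selection of the conditions, the corresponding part of $B$ has codimension at least the number of conditions minus the number of parameters on which they depend.

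Suppose that $y$ differs from $E_i$ only in factor $k$. Let $w\neq0$ be the component of $y^{(k)}$ orthogonal to $e_i$. The conditions imposed by $y$ are $\lambda_i=0$ and
\begin{equation}\label{eq:adjacent}
\T(e_i,\dots,e_a,\dots,w,\dots,e_i)=0,
\end{equation}
with $w$ in factor $k$ and $e_a$ in a factor $l\neq k$, for $a\neq i$. These are $1+\sum_{l\neq k}(n_l-1)$ independent conditions. They depend only on the line spanned by $w$. This line is orthogonal to $e_i$ and to the $n-t$ shared tuples, so it has $n_k-2-(n-t)$ parameters. The difference is at least $\kappa+1-t$. We may instead keep only the condition $\lambda_i=0$, which needs no parameter. So each of these $b$ tuples contributes at least $\max\{1,\kappa+1-t\}$.

In factor $k$, the other $u$ tuples lie in the coordinate subspace $U_k$ orthogonal to the shared tuples and to those of the $b$ tuples that agree with their partner in factor $k$. We have $\sum_k(\dim U_k-1)=m-d(n-u)+b$. So they depend on at most
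\[
\sum_k\Big(u(\dim U_k-1)-\tbinom u2\Big)=um-\varphi(u)+ub
\]
parameters, where $\varphi(u)=d\sum_{j=1}^u(n-j)$. They impose $um$ conditions, less at most two for each tuple at distance two from its partner.

This loss of conditions is matched by a loss of parameters. If $u=1$, the partner lies in every $U_k$, and Lemma~\ref{lem:distance-two} shows that losing one or two conditions costs at least as many parameters. If $u\geq2$, fixing $a$ of the $u$ lines in $U_k$ costs $a(\dim U_k-1)-\binom a2\geq a/2$ parameters. A tuple at distance two has $d-2\geq5$ fixed lines, so it costs more than two. In all, each type has codimension at least
\begin{equation}\label{eq:bound}
\varphi(u)-ub+b\max\{1,\kappa+1-t\}.
\end{equation}

Let $n_d>n$. For $u=0$, \eqref{eq:bound} is $t\max\{1,\kappa+1-t\}\geq\max\{1,\kappa\}$. For $u\geq1$ we use $b\leq n-u$, and \eqref{eq:bound} is at least $\varphi(u)-(u-1)(n-u)\geq\varphi(1)=d(n-1)$.

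Let $n_d=n$. Then $t\geq2$, because $n-1$ tuples of a basis determine the last, and $\kappa=(d-1)(n-1)+2\geq2n$. For $u=0$, \eqref{eq:bound} is $t(\kappa+1-t)\geq2\kappa-2$. For $u\geq2$ we have $\kappa+1-t\geq u$, so it is at least $\varphi(2)=d(2n-3)$. For $u=1$ we have $b\geq1$, and it equals
\[
d(n-1)+b(\kappa-1-b)\geq d(n-1)+\kappa-2 .
\]
This is at least $2\kappa-2$ if $n\geq3$, and at least $d(2n-3)$ if $n=2$.

\emph{Upper bound for $n_d>n$.}
Replace $E_1$ by $(e_1,\dots,e_1,w)$, with $w$ in the span of $e_{n+1},\dots,e_{n_d}$. By \eqref{eq:adjacent}, this gives a second basis for some $w$ if $\lambda_1=0$ and a certain matrix has a nonzero kernel. The matrix consists of distinct allowed entries and has $\sum_{k<d}(n_k-1)$ rows and $n_d-n$ columns. So these tensors have codimension $1+\max\{0,\kappa-1\}=\max\{1,\kappa\}$. If $n_{d-1}=n$, this is at most $d(n-1)$ and we are done.

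If $n_{d-1}>n$, take the box $s_k=\{1\}\cup\{n+1,\dots,n_k\}$. Choose a maximizer $y$ of $|f_s|$ on the product of unit spheres, as a semialgebraic function of $f_s$. On the open set where $|\T_{1,\dots,1,n+1,n+1}|>|\lambda_1|$, we have $y\neq E_1$. Then $\{y,E_2,\dots,E_n\}$ is a second basis once $\partial f/\partial x^{(k)}_a(y)=0$ for all $k$ and $2\leq a\leq n$. These are $d(n-1)$ homogeneous linear equations in the entries outside $I(s)$. So $\codim B\leq d(n-1)$.

\emph{Upper bound for $n_d=n$.}
Replace $E_1,E_2$ by $(e_1,\dots,e_1,e_2)$ and $(e_2,\dots,e_2,e_1)$. By \eqref{eq:adjacent}, this imposes $2+2(d-1)(n-1)=2\kappa-2$ linear conditions.

Alternatively, replace them by an orthogonal pair $y,y^\perp$ whose vectors lie in the span of $e_1,e_2$, with $y$ near $y_0=(e_2,e_2,e_2,e_1,\dots,e_1)$. Neither tuple has a partner, so the pairs $(\T,y)$ form a manifold of dimension $\dim V-2m+d$. It contains the point given by $y_0$ and the rank-one tensor with factors $y_0$. There the equations \eqref{eq:chart}, written in the chart around $y_0$, have Jacobian $-I$. So $y$ is locally determined by $\T$, and $\codim B\leq2m-d=d(2n-3)$.
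\end{proof}

\section*{Discussion}

Theorems~\ref{thm:main} and~\ref{thm:one-factor} cover all formats of order at least three, all partial symmetries, and all frame sizes. The quantitative picture is less complete. We have not determined the codimension of the non-symmetric tensors with two bases in orders three to six. The formula of Theorem~\ref{thm:codim} does not extend to orders three and four, since the codimension is zero in formats $3\times3\times3$ and $2\times2\times2\times2$. In orders five and six, the main missing step is a replacement for Lemma~\ref{lem:relations}. It would also be useful to know the equations of the locus on which Theorem~\ref{thm:one-factor} fails.

\end{document}
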